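\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Jes}{\mathcal{J}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\zb}{{\bar z}}
\def\<{\langle}
\def\>{\rangle}
\def\proof{\noindent{\it Proof: }}
\def\qed{\unskip\nobreak\hspace{5pt}\rule{4pt}{7pt}}

\begin{document}

\title{Superconformal surfaces in $\R^4$ by means\\ of null planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Dajczer and Tojeiro that
represents superconformal surfaces in $\R^4$ by pairs of conjugate minimal surfaces,
including its assertions on central spheres. The argument rests on the product rule
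and on the fact that a null plane in $\C^4$ is its own orthogonal complement.
\end{abstract}

\section{Introduction}

Let $\phi\colon M^2\to\R^4$ be an immersed surface with second fundamental form
$\alpha$ and mean curvature vector $H$. As $X$ runs over the unit circle of $T_pM$,
the vector $\alpha(X,X)$ traces the {\it ellipse of curvature\/} at $p$. The surface is
called {\it superconformal\/} when all of these ellipses are circles, radius zero being
allowed. These are the surfaces that attain equality everywhere in Wintgen's inequality
$K+|K_N|\leq\|H\|^2$ for the Gaussian and normal curvatures; see \cite{w} and \cite{gr}.

At a point where $H\neq0$, the {\it central sphere\/} of $\phi$ is the round two-sphere
tangent to $\phi$ with mean curvature vector $H$. Thus it has center $\phi+H/\|H\|^2$
and radius $1/\|H\|$, and it lies in the hyperplane through $\phi$ spanned by the tangent
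plane and $H$. Rouxel \cite{ro} found that the centers of the central spheres of a
superconformal surface form a minimal surface, and Dajczer and Tojeiro \cite{dt} showed
how to recover the former surface from the latter.

To describe their construction, let $g\colon M^2\to\R^4$ be a simply connected oriented
minimal surface with complex structure $J$, and let $h\colon M^2\to\R^4$ be a conjugate
of $g$, that is, $h_*=g_*\circ J$. At each point there are exactly two orthogonal complex
structures $\Jes_+$ and $\Jes_-$ of $\R^4$ such that $\Jes_\pm\circ g_*=g_*\circ J$.
They rotate the oriented normal plane of $g$ by $\pm\pi/2$. The purpose of this paper is
to give a simple proof of the main result of \cite{dt}, which we state with the spheres
made explicit.

\begin{theorem}\label{main}
On the open set where it is an immersion, each of the maps
\begin{equation}\label{phi}
\phi_\pm=g+\Jes_\pm h
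\end{equation}
is superconformal and conformal to $g$. At any point $p$ of that set $h(p)\neq0$, and
the central sphere is
\begin{equation}\label{sphere}
S(p)=\{P\in\R^4:\ \|P-g(p)\|=\|h(p)\|,\ \ \<P-g(p),h(p)\>=0\}.
\end{equation}
Hence $\phi_+$ and $\phi_-$ envelop the same central sphere congruence, and its surface
of centers is $g$. Conversely, every simply connected superconformal surface in $\R^4$
with neither minimal nor umbilical points is given by \eqref{phi} for some pair $(g,h)$
of conjugate minimal immersions.
\end{theorem}

The proof in \cite{dt} is a long computation with adapted frames. Dajczer and Vlachos
\cite{dv} gave another one as part of their study of higher codimension, and Li, Ma, Wang
and Xie \cite{lmwx} approached the result through Moebius geometry, regarding the central
spheres as a holomorphic curve in a complex quadric. The shortest derivation of
\eqref{phi} that we know of, and the closest to ours, is the quaternionic one of Moriya
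\cite{mo}, in the form given by Leschke and Moriya \cite{lm}. It takes as input the
characterizations of minimal and superconformal surfaces by their left and right normals
developed in \cite{bflpp}, and it produces a minimal surface that a priori may be branched
or constant. Regularity of that surface and the assertions on central spheres call for
further computations.

Here all parts of the theorem are read off from a single vector field, namely
$v=g+ih-\phi$. In both directions it turns out to be a null normal field of $\phi$ with
$\<v,H\>=1$, and this says that \eqref{sphere} is the central sphere. For the converse,
$v$ is just a multiple of the Hopf differential of $\phi$, and the Cauchy--Riemann
equations for $\phi+v$ are checked by taking inner products with four vectors.
We use no adapted frame equations, quaternionic calculus or analyticity, and we quote no
result from the papers above.

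The use of null planes is classical. Their correspondence with complex structures is the
basis of twistor theory \cite{ahs}, in which superconformal surfaces appear as projections
of holomorphic curves in $\mathbb{CP}^3$ (see \cite{fr} and Theorem~5 in \cite{bflpp}).
The relation of such curves to null curves in $\C^4$ is discussed by Small \cite{sm}.
Finally, the first step of our proof of the direct statement is the well-known
holomorphicity of the Gauss map of a minimal surface \cite{ho}, which also drives the
quaternionic argument.

\section{Null planes and the ellipse of curvature}

In this section we collect the elementary facts needed for the proof. The inner product of
$\R^4$ is extended to $\C^4$ {\it bilinearly}, and tangent and normal spaces are
complexified when necessary. A vector $a+ib$ is {\it null\/} if $\<a+ib,a+ib\>=0$, that is,
if $\|a\|=\|b\|$ and $\<a,b\>=0$. A complex subspace is {\it null\/} if all its vectors
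are null, or equivalently, if any two of them are orthogonal. For a two-dimensional null
subspace $W$, called a {\it null plane}, counting dimensions gives
\begin{equation}\label{perp}
W^\perp=W.
\end{equation}

\begin{lemma}\label{planes}
The null planes of $\C^4$ are the sets $W_\Jes=\{u+i\Jes u: u\in\R^4\}$, where $\Jes$ is an
orthogonal complex structure of $\R^4$.
\end{lemma}

\proof The set $W_\Jes$ consists of null vectors and is invariant under multiplication by
$i$. Conversely, a null plane $W$ contains no nonzero purely imaginary vector, so
$\re\colon W\to\R^4$ is a real isomorphism and $W=\{u+i\Jes u\}$ for some linear map
$\Jes$. Then $\Jes$ is an isometry because $W$ is null, and $\Jes^2=-I$ because $iW=W$.\qed
\vspace{1.5ex}

Let $z=x+iy$ be a local complex coordinate on $M^2$, so that $J\partial_x=\partial_y$.
Subscripts denote partial derivatives. If $g$ is a conformal immersion and $h,\phi$ are
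maps into $\R^4$, then the definition of $W_\Jes$ and $2g_\zb=g_x+ig_y$ give, at any point,
\begin{equation}\label{dict}
g_\zb\in W_\Jes\iff\Jes\in\{\Jes_+,\Jes_-\},\qquad
g+ih-\phi\in W_\Jes\iff\phi=g+\Jes h.
\end{equation}
Moreover, $h_*=g_*\circ J$ means that $h_z=ig_z$. Thus, for $G=g+ih$,
\begin{equation}\label{cr}
h_*=g_*\circ J\iff G_z=0,\qquad\mbox{and then}\quad G_\zb=2g_\zb,\quad g_{z\zb}=0.
\end{equation}

A map $\phi\colon M^2\to\R^4$ is a conformal immersion exactly when $\phi_z$ is null and
nonzero. In that case set $E=\<\phi_z,\phi_\zb\>>0$ and
$Q=\alpha(\partial_z,\partial_z)$. Then
\begin{equation}\label{second}
\phi_{z\zb}=EH\qquad\mbox{and}\qquad\phi_{zz}-Q\in\C\,\phi_z,
\end{equation}
since differentiating $\<\phi_z,\phi_z\>=0$ shows that $\phi_{z\zb}$ is normal and that
$\<\phi_{zz},\phi_z\>=0$. The unit tangent vectors are
$X=(e^{i\theta}\partial_z+e^{-i\theta}\partial_\zb)/\sqrt{2E}$, and
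$$
\alpha(X,X)=H+E^{-1}\re(e^{2i\theta}Q).
$$
Hence the ellipse of curvature is a circle if and only if $Q$ is null, and the umbilical
points are the zeros of $Q$. In view of \eqref{second}, an immersion $\phi$ satisfies
\begin{equation}\label{crit}
\phi\mbox{ is conformal and superconformal}\iff
\spa\{\phi_z,\phi_{zz}\}\mbox{ is null}.
\end{equation}

The following lemma serves for both directions of the theorem.

\begin{lemma}\label{key}
Let $v$ be a null normal vector field along a conformal immersion $\phi$, and write
$G=\phi+v=g+ih$ with $g,h$ real. Then
\begin{gather}
\<G_z,v\>=\<G_\zb,v\>=0,\label{a}\\
\<G_z,\phi_\zb\>=\<G_\zb,\phi_z\>=E\,(1-\<v,H\>),\label{b}\\
\<G_z,\phi_z\>=-\<v,Q\>,\qquad\<G_\zb,\phi_\zb\>=-\<v,\bar Q\>.\label{c}
\end{gather}
Wherever $\<v,H\>=1$, we have $h\neq0$ and the central sphere of $\phi$ is \eqref{sphere}.
\end{lemma}

\proof For $s,t\in\{z,\zb\}$, differentiating $\<v,v\>=0$ and $\<v,\phi_t\>=0$ yields
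$\<G_s,v\>=0$ and $\<G_s,\phi_t\>=\<\phi_s,\phi_t\>-\<v,\phi_{st}\>$. By \eqref{second},
these are the stated formulas.

If $\<v,H\>=1$, then $v\neq0$, so $a=g-\phi$ and $h$ are orthogonal vectors of equal length
that span the normal plane. From $\<a,H\>=1$ and $\<h,H\>=0$ we get $H=a/\|a\|^2$.
Thus the central sphere has center $\phi+a=g$ and radius $\|a\|=\|h\|$, and its hyperplane
is orthogonal to $h$.\qed

\section{The correspondence with minimal surfaces}

We now prove Theorem \ref{main}, taking up the converse first.

\subsection{Proof of the converse}

Let $\phi$ be a superconformal surface without minimal or umbilical points. Orient $M^2$
and give it the conformal structure induced by $\phi$. Since $Q$ is null and nonzero, its
real and imaginary parts span the normal plane, and hence $\<Q,H\>\neq0$. Define
$$
v=\frac{Q}{\<Q,H\>},\qquad G=\phi+v=g+ih,\qquad W=\spa\{\phi_z,v\}.
$$
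None of these depends on the coordinate $z$. The field $v$ is null and normal with
$\<v,H\>=1$, and $W$ is a null plane that contains $\phi_{zz}$ by \eqref{second}.

By \eqref{a} and \eqref{b}, we have $G_\zb\in W^\perp=W$. Since $\<v,Q\>=0$ and
$\<v,\bar Q\>\neq0$, formulas \eqref{a}--\eqref{c} also show that $G_\zb\neq0$ and that
$G_z$ is orthogonal to $\phi_z$, $\phi_\zb$ and $v$. Differentiating $\<G_z,\phi_z\>=0$
with respect to $\zb$ and $\<G_\zb,\phi_z\>=0$ with respect to $z$, we obtain
$$
E\<G_z,H\>=\<G_z,\phi_{z\zb}\>=-\<G_{z\zb},\phi_z\>=\<G_\zb,\phi_{zz}\>=0,
$$
because $G_\zb$ and $\phi_{zz}$ both lie in $W$. The vectors $\phi_z,\phi_\zb,v,H$ form a
basis of $\C^4$, as $\<v,v\>=0\neq\<v,H\>$. Therefore $G_z=0$.

By \eqref{cr}, the map $g$ is harmonic, $h$ is conjugate to $g$, and $2g_\zb=G_\zb$ is a
nonzero vector of $W$. Hence $g$ is a conformal minimal immersion. Write $W=W_\Jes$ by
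Lemma \ref{planes}. Since $g_\zb$ and $G-\phi$ lie in $W$, it follows from \eqref{dict}
that $\Jes=\Jes_\pm$ and $\phi=g+\Jes_\pm h$, the sign being constant by continuity.\qed

\subsection{Proof of the direct statement}

Let $g,h$ be conjugate minimal immersions and $G=g+ih$. Fix a sign, and set
$\phi=\phi_\pm$, $W=W_{\Jes_\pm}$ and $v=G-\phi$. By \eqref{dict}, both $g_\zb$ and $v$
are sections of $W$.

We first check that $\partial_z$ takes sections of $W$ to sections of $W$. Choose a local
section $w$ such that $g_\zb$ and $w$ span $W$. We have $(g_\zb)_z=0$, whereas
$$
\<w_z,w\>=0\qquad\mbox{and}\qquad\<w_z,g_\zb\>=-\<w,g_{z\zb}\>=0
$$
give $w_z\in W^\perp=W$, as required.

Since $G_z=0$, it follows that $\phi_z=-v_z$ and $\phi_{zz}=-v_{zz}$ lie in $W$.
By \eqref{crit}, at its regular points $\phi$ is conformal to $g$ and superconformal.
Moreover, the null field $v$ is normal to $\phi$, because
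$$
\<v,\phi_z\>=0\qquad\mbox{and}\qquad\<v,\phi_\zb\>=2\<v,g_\zb\>-\<v,v_\zb\>=0.
$$
Now \eqref{b} and $G_z=0$ give $\<v,H\>=1$. By Lemma \ref{key}, we have $h\neq0$ and the
central sphere of $\phi$ is \eqref{sphere}, which does not depend on the chosen sign.\qed

\begin{remarks}{\em
$(1)$ In the converse, simple connectivity was used only to orient $M^2$. Thus the
representation holds globally on any connected oriented superconformal surface without
minimal or umbilical points, with the single-valued conjugate $h=\im(Q/\<Q,H\>)$.
\vspace{1ex}\\
$(2)$ The proof of the direct statement applies at every regular point of $\phi_\pm$.
In particular, it covers the points where $h$ is tangent to $g$ and the case in which $g$
is a holomorphic curve, both of which are set aside in the computation of \cite{dt}.
}\end{remarks}

\end{document}
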